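\documentclass[oneside,leqno,11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\oiso}{\mathord\cong}
\newcommand{\oqiso}{\mathord\sim}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[Borel reductions of $S$-local groups]{Borel reductions between
  the classification problems for $S$-local torsion-free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

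\begin{document}

\begin{abstract}
  Coskey proved that the classification problems for $p$-local and
  $q$-local torsion-free abelian groups are Borel incomparable when
  $p\neq q$ and both ranks are at least $3$. He conjectured that in
  these ranks isomorphism is always incomparable with
  quasi-isomorphism. We determine the Borel reducibility order on the
  isomorphism and quasi-isomorphism relations for $S$-local
  torsion-free abelian groups, for all finite ranks and all sets of
  primes $S$. The conjecture turns out to hold with exactly one family
  of exceptions. We also show that isomorphism of arbitrary groups of
  rank $m$ is incomparable with quasi-isomorphism of groups of rank
  $n$ whenever $m,n\geq2$, which confirms a second conjecture of Coskey.
\end{abstract}
\maketitle

\section{Introduction}

This paper continues the study, begun in \cite{hjorth} and
\cite{torsionfree}, of how hard it is to classify torsion-free abelian
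groups of finite rank. Three choices enter into such a classification
problem:
\begin{itemize}
\item the rank of the groups,
\item the primes by which they are required to be divisible, and
\item whether they are classified up to isomorphism or up to
  quasi-isomorphism.
\end{itemize}
Our purpose is to describe what happens when all three vary at once.

The groups of rank $n$ are represented by the standard Borel space
$R(n)$ of subgroups of $\QQ^n$ which span $\QQ^n$. Groups
$A,A'\in R(n)$ are isomorphic, written $A\cong A'$, iff $gA=A'$ for
some $g\in\GL_n(\QQ)$. They are \emph{commensurable}, written
$A\approx A'$, iff $A\cap A'$ has finite index in both. They are
\emph{quasi-isomorphic}, written $A\sim A'$, iff $gA\approx A'$ for
some $g\in\GL_n(\QQ)$. We write $\oiso_n$ and $\oqiso_n$ for
isomorphism and quasi-isomorphism on $R(n)$, and $\oiso$ and $\oqiso$
for the same relations on $R=\bigsqcup_nR(n)$. These are Borel
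equivalence relations with countable classes.

Let $E,F$ be equivalence relations on standard Borel spaces. A
\emph{Borel homomorphism} from $E$ to $F$ is a Borel map $f$ such that
$x\mathrel Ey$ implies $f(x)\mathrel Ff(y)$. If the converse
implication also holds, then $f$ is a \emph{Borel reduction}, and we
write $E\leq_BF$. The notation $E<_BF$ means that there is a reduction
in this direction only, and $E\perp_BF$ that there is none in either
direction.

The role of the rank was understood first. Hjorth \cite{hjorth} showed
that $\oiso_1<_B\oiso_2$. Building on work of Adams and Kechris
\cite{adamskechris}, Thomas \cite{torsionfree} then showed that both
$\oiso_n$ and $\oqiso_n$ increase strictly with $n$.

Next, for a set of primes $S$, call $A$ \emph{$S$-local} iff $rA=A$ for
every prime $r\notin S$. Let $R(n,S)$ be the space of $S$-local groups
in $R(n)$, and let $\oiso_{n,S}$ and $\oqiso_{n,S}$ be the restrictions
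of our relations to it. We abbreviate $\{p\}$ to $p$. For distinct
primes $p,q$, the relation $\oiso_{n,p}\perp_B\oiso_{n,q}$ was proved by
Thomas \cite{plocal} for $n\geq3$ and by Hjorth and Thomas
\cite{hjorththomas} for $n=2$; see \cite{gap} for a strengthening of
the latter. This has been generalized in two directions. In the first
the ranks are allowed to differ.

\begin{thm*}[Coskey \cite{coskey}]
  If $m,n\geq3$ and $p\neq q$, then $\oiso_{m,p}\perp_B\oiso_{n,q}$ and
  $\oqiso_{m,p}\perp_B\oqiso_{n,q}$.
\end{thm*}

In the second the rank is fixed and the sets of primes are arbitrary.

\begin{thm*}[Thomas \cite{slocal}]
  If $n\geq2$, then $\oiso_{n,S}\leq_B\oiso_{n,T}$ iff $S\subseteq T$.
\end{thm*}

Less was known about the third choice. Coskey \cite{quasi} proved that
$\oiso_{n,p}\perp_B\oqiso_{n,p}$ for $n\geq3$, and made two conjectures:
\begin{enumerate}
\item[(C1)] $\oiso_{m,p}\perp_B\oqiso_{n,q}$ for all $m,n\geq3$ and all
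  primes $p,q$ \cite{coskey};
\item[(C2)] $\oiso_n\perp_B\oqiso_n$ for all $n\geq3$ \cite{quasi}.
\end{enumerate}

We can now state our results. In all three theorems, $m\geq2$ and
$n\geq1$, and $S,T$ are sets of primes with $S\neq\emptyset$. The first
contains both of the theorems displayed above.

\begin{thmA}
  Each of $\oiso_{m,S}\leq_B\oiso_{n,T}$ and
  $\oqiso_{m,S}\leq_B\oqiso_{n,T}$ holds iff $m\leq n$ and
  $S\subseteq T$.
\end{thmA}

\begin{thmB}
  We have $\oiso_{m,S}\leq_B\oqiso_{n,T}$ iff $m=2\leq n$, $|S|=1$ and
  $S\subseteq T$.
\end{thmB}

\begin{thmC}
  We have $\oqiso_{m,S}\leq_B\oiso_{n,T}$ iff $S\subseteq T$ and one of
  the following holds:
  \begin{enumerate}
  \item[(i)] $m=2\leq n$ and $|S|=1$;
  \item[(ii)] $m=2<n$ and $S$ is finite;
  \item[(iii)] $m=3<n$ and $|S|=1$.
  \end{enumerate}
\end{thmC}

The relations excluded on the left-hand side are classical. If
$S=\emptyset$ there is only one class. By Baer's classification,
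$\oiso_{1,S}=\oqiso_{1,S}$ has $2^{|S|}$ classes when $S$ is finite,
and is bireducible with $E_0$ when $S$ is infinite. All the other
relations are nonsmooth and therefore lie above $E_0$. So Theorems A, B
and C determine the whole order, and in particular they decide both
conjectures.

\begin{cor*}
  Conjecture \textup{(C1)} holds except when $p=q$, $n=3$ and $m\geq4$.
  In the exceptional case, $\oqiso_{3,p}<_B\oiso_{m,p}$.
\end{cor*}

\begin{cor*}
  For all $m,n\geq2$ we have $\oiso_m\perp_B\oqiso_n$. In particular,
  \textup{(C2)} holds.
\end{cor*}

The negative results do not even require a bound on the target rank.
For instance, we shall show that $\oiso_{3,p}\not\leq_B\oqiso$ and
$\oqiso_{4,p}\not\leq_B\oiso$.

When $n$ is much larger than $m$, there are many nontrivial
homomorphisms between these relations, coming from the representations
of $\SL_m$. We therefore begin by showing that on an adelic orbit,
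every Borel homomorphism is given almost everywhere by such a
representation (Theorem~\ref{thm_rigid}). The proof combines cocycle
superrigidity \cite{ioana,dip} with several known devices. The cocycle
modulo quasi-automorphisms is from Thomas \cite{torsionfree}. The use
of $\SL_2(\ZZ[1/\ell])$ and property $(\tau)$ in this subject goes back
to \cite{kechris,hjorththomas,slocal}. The passage from equivariant
maps to affine ones follows Gefter \cite{gefter}, as in
\cite{coskey,quasi}.

The main new ingredient is Theorem~\ref{thm_key}. It says that if a
homomorphism turns quasi-isomorphisms into isomorphisms, then only very
special representations can contribute to it. These representations
have extra symmetries, which prevent the homomorphism from being a
reduction. For $\oqiso_{4,p}$, the extra symmetry is the duality of the
Grassmannian of planes in $4$-space.

In Section~2 we describe the adelic action on $R(n)$. Section~3
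contains the two rigidity theorems. In Section~4 we construct the
reductions which do exist, and prove Theorems A, B and C.

\section{Adelic orbits of abelian groups}

In this section we recall the local description of groups of finite
rank, and record two facts about $\SL_m$. The letter $r$ always denotes
a prime.

Let $\Ad$ be the ring of finite adeles of $\QQ$. For $A\in R(n)$, let
$A_r$ be the $\ZZ_r$-span of $A$ in $\QQ_r^n$, and let $D_r(A)$ be the
largest $\QQ_r$-subspace of $A_r$. Then $A_r/D_r(A)$ is a lattice in
$\QQ_r^n/D_r(A)$. The map $A\mapsto(A_r)_r$ is a bijection from $R(n)$
onto the set of families of open $\ZZ_r$-submodules such that
$A_r\supseteq\ZZ_r^n$ for all but finitely many $r$ (see
\cite[\S93]{fuchs}). Moreover, $A$ is $S$-local iff $A_r=\QQ_r^n$ for
all $r\notin S$. It follows that the formula
\[(gA)_r=g_rA_r
\]
defines an action of $\GL_n(\Ad)$ on $R(n)$. It extends the action of
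$\GL_n(\QQ)$ and preserves each $R(n,S)$. All of these constructions
are Borel.

The \emph{quasi-endomorphism algebra} of $A$ is the $\QQ$-algebra
\[\cE(A)=\{e\in M_n(\QQ)\mid jeA\subseteq A\text{ for some integer }j\geq1\}.
\]
It depends only on the commensurability class of $A$, it preserves each
$D_r(A)$, and $\cE(gA)=g\cE(A)g^{-1}$ for $g\in\GL_n(\QQ)$. The next
lemma is standard; part (c) concerns the groups studied by Murley
\cite{murley}.

\begin{lem}
  \label{lem_local}
  Let $A,A'\in R(n)$.
  \begin{enumerate}
  \item[(a)] $A\approx A'$ iff $D_r(A)=D_r(A')$ for all $r$ and
    $A_r=A'_r$ for all but finitely many $r$. In particular, $\approx$
    has countable classes and is preserved by $\GL_n(\Ad)$.
  \item[(b)] For $g\in\GL_n(\QQ)$, we have $gA\approx A$ iff
    $g\in\cE(A)^\times$.
  \item[(c)] If every $D_r(A)$ has codimension at most $1$, then
    $A\sim A'$ implies $A\cong A'$.
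  \end{enumerate}
\end{lem}

\begin{proof}
  Since $A/jA$ is finite, $A\approx A'$ iff $jA\subseteq A'$ and
  $jA'\subseteq A$ for some $j\geq1$. This gives (b). It also gives
  (a), because any two lattices in a $\QQ_r$-space are commensurable.
  For (c), we may suppose that $A\approx A'$. Then $A'_r=r^{j_r}A_r$
  with almost all $j_r=0$, and so $A'=(\prod_rr^{j_r})A$.
\end{proof}

We shall also use J\'onsson's theorem that finite rank groups satisfy
the Krull--Schmidt theorem up to quasi-isomorphism (see
\cite[\S92]{fuchs}). It implies that
\begin{equation}
  \label{eq_cancel}
  A\oplus C\sim A'\oplus C\implies A\sim A'.
\end{equation}

From now on, $G$ denotes the algebraic group $\SL_m$, where $m\geq2$,
and $K=\prod_rG(\ZZ_r)$. Measure-theoretic terms refer to Haar measure.
We regard $G(\QQ_r)$ as the subgroup of $G(\Ad)$ supported at $r$,
while $G(\QQ)$ is embedded diagonally.

\begin{lem}
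  \label{lem_generic}
  Let $A\in R(m)$ and suppose that $0<\dim D_p(A)<m$. Then for almost
  every $g\in G(\Ad)$, the only elements of $\GL_m(\QQ)$ which fix
  $D_p(gA)$ are scalars. Moreover, for each countable $C\subseteq R(m)$,
  the set of $g$ with $gA\in C$ is null.
\end{lem}

\begin{proof}
  Let $V=D_p(A)$. For a nonscalar matrix $\delta$ and a subspace $V'$,
  each of the conditions $\delta g_pV=g_pV$ and $g_pV=V'$ defines a
  proper Zariski closed subset of $G(\QQ_p)$. Such sets are null.
\end{proof}

For $0<j<m$, let $P^j\leq G$ be the stabilizer of the span of the first
$j$ basis vectors. Let $Q^j$ be its derived group, which is the
semidirect product of $\SL_j\times\SL_{m-j}$ with the unipotent radical
of $P^j$. Let $\omega_j$ be the corresponding fundamental weight. If
$Y$ is a representation of $G$, then $Y_{Q^j}$ denotes the largest
quotient of $Y$ on which $Q^j$ acts trivially. Recall that the
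irreducible representations of $G$ over $\QQ$ are absolutely
irreducible and are classified by their highest weights.

\begin{lem}
  \label{lem_coinv}
  Let $Y$ be an irreducible representation of $G$ with $Y_{Q^j}\neq0$.
  Then $\dim Y_{Q^j}=1$, and the highest weight of $Y^*$ is
  $d\omega_j$ for some $d\geq0$.
\end{lem}

\begin{proof}
  The dual of $Y_{Q^j}$ is the space of $Q^j$-fixed vectors in $Y^*$.
  Since $Q^j$ contains the upper unitriangular group, this space is the
  highest weight line. The highest weight is then trivial on the
  diagonal matrices in $\SL_j\times\SL_{m-j}$, so it is a multiple of
  $\omega_j$.
\end{proof}

\section{Superrigidity and representations}

In this section we show that Borel homomorphisms come from
representations of $G$, and then restrict the representations which can
occur. Fix a prime $\ell$, and let
\[\Gamma=G(\ZZ[1/\ell]),\qquad K^\ell=\prod_{r\neq\ell}G(\ZZ_r)\leq K.
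\]
Write $\bar\gamma$ for the image of $\gamma\in\Gamma$ in $K^\ell$. This
embeds $\Gamma$ densely in $K^\ell$, so that the translation action of
$\Gamma$ on $K^\ell$ is free, ergodic and profinite. We need three
published results about $\Gamma$.

The first is cocycle superrigidity. For $m\geq3$ the group $\Gamma$ has
property (T), and the result is due to Ioana \cite[Theorem~B]{ioana}.
For $m=2$ it is due to Drimbe, Ioana and Peterson
\cite[Corollary~B]{dip}.

\begin{thm}
  \label{thm_cocycle}
  Every measurable cocycle from $\Gamma\times K^\ell$ to a countable
  group $\Lambda$ is cohomologous to one which factors through
  $\Gamma\times K^\ell/K_0$, for some open normal subgroup $K_0$. In
  particular, if $\Gamma_0=\{\gamma\mid\bar\gamma\in K_0\}$, then the
  new cocycle is given on $\Gamma_0\times K_0$ by a homomorphism
  $\Gamma_0\to\Lambda$.
\end{thm}

The second is superrigidity for $S$-arithmetic groups
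\cite[Chapter~VIII, Theorem~B]{margulis}; for $m=2$ see also
\cite{serre}.

\begin{thm}
  \label{thm_margulis}
  Let $\Gamma_0\leq\Gamma$ have finite index, and let $H$ be a linear
  algebraic group over $\QQ$. Then every homomorphism
  $\Gamma_0\to H(\QQ)$ agrees on a subgroup of finite index with a
  $\QQ$-homomorphism $G\to H$.
\end{thm}

The third is that $\Gamma$, and hence each of its subgroups of finite
index, has property $(\tau)$. This follows from property (T) if
$m\geq3$, and is in \cite{lubotzkyzimmer} if $m=2$. Thus if
$\Gamma_1\leq\Gamma$ has finite index, then it acts with spectral gap
on its closure $K_1$, which is an open subgroup of $K^\ell$. We use
this through the following instance of the $E_0$-ergodicity of strongly
ergodic actions \cite{jonesschmidt}.

\begin{lem}
  \label{lem_gap}
  Let $\beta\colon K_1\to R(n)$ be a Borel map such that
  $\beta(\bar\gamma k)\approx\beta(k)$ for all $\gamma\in\Gamma_1$ and
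  almost all $k$. Then $\beta$ is constant on a non-null set.
\end{lem}

\begin{proof}
  Let $\mu$ be the Haar probability measure on $K_1$. By spectral gap,
  there are a finite $\Phi\subseteq\Gamma_1$ and $\epsilon>0$ such that
  no set $C$ of measure $1/2$ satisfies
  $\mu(\bar\gamma C\mathbin\triangle C)<\epsilon$ for all
  $\gamma\in\Phi$. Let
  \[\theta_t(k)=\bigl((D_r(\beta(k)))_r,\,(\beta(k)_r)_{r>t}\bigr).
  \]
  By Lemma~\ref{lem_local}(a), if $t$ is large enough then
  $\mu\{k\mid\theta_t(\bar\gamma k)\neq\theta_t(k)\}<\epsilon$ for all
  $\gamma\in\Phi$. No preimage of a Borel set under $\theta_t$ can then
  have measure $1/2$, so $(\theta_t)_*\mu$ has an atom. Hence $\beta$
  maps a non-null set into one commensurability class, and this class
  is countable.
\end{proof}

Our cocycles will take values in a quotient of the normalizer of a
quasi-endomorphism algebra. The next lemma lifts homomorphisms from
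this quotient in a convenient way.

\begin{lem}
  \label{lem_lift}
  Let $\cE\subseteq M_n(\QQ)$ be a unital subalgebra with radical
  $\cJ$. Let $N\leq\GL_n$ be its normalizer and $U\trianglelefteq N$
  its unit group, both regarded as algebraic groups over $\QQ$. Then
  every $\QQ$-homomorphism $G\to N/U$ lifts to a $\QQ$-homomorphism
  $\rho\colon G\to N$ such that $\rho(G)$ acts trivially on $\cE/\cJ$.
\end{lem}

\begin{proof}
  Let $N_1$ be the kernel of the action of $N$ on $\cE/\cJ$, and let
  $\mathfrak n_1\subseteq\mathfrak n$ be the Lie algebras of $N_1$ and
  $N$. The Lie algebra of $U$ is $\cE$. Each element of $\mathfrak n$
  induces a derivation of the semisimple $\QQ$-algebra $\cE/\cJ$, and
  all such derivations are inner. Hence $\mathfrak n_1$ maps onto
  $\mathfrak n/\cE$. By Levi's theorem, the differential
  $\mathfrak{sl}_m(\QQ)\to\mathfrak n/\cE$ of the given map lifts to
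  $\mathfrak n_1$. Since $G$ is semisimple and simply connected, this
  lift is the differential of a $\QQ$-homomorphism $\rho\colon G\to N_1$.
  Since $G$ is connected, $\rho$ lifts the given map.
\end{proof}

Given $A\in R(m)$, let $P_r$ be the stabilizer of $D_r(A)$ in $G$, and
let $Q_r$ be its derived group. These are connected $\QQ_r$-groups, and
both equal $G$ when $D_r(A)$ is $0$ or $\QQ_r^m$.

\begin{thm}
  \label{thm_rigid}
  Let $F$ be either $\oiso$ or $\oqiso$, and let $f\colon R(m,S)\to R$
  be a Borel homomorphism from $\oiso_{m,S}$ to $F$. Let $A\in R(m,S)$
  satisfy $\ell A=A$ for some prime $\ell$. Then there exist a
  $\QQ$-representation $\rho\colon G\to\GL_n$, a group $B\in R(n)$, a
  subalgebra $\cE\subseteq M_n(\QQ)$ with radical $\cJ$, and a non-null
  Borel set $Z\subseteq K$ such that:
  \begin{enumerate}
  \item[(a)] $f(kA)=\rho(k)B$ and $\cE(\rho(k)B)=\cE$ for all $k\in Z$;
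  \item[(b)] $\rho(G)$ normalizes $\cE$ and acts trivially on $\cE/\cJ$;
  \item[(c)] $f(gA)\mathrel F\rho(g)B$ for almost every $g\in G(\Ad)$;
  \item[(d)] $D_r(B)$ is $P_r$-invariant for every $r$, and for all but
    finitely many $r$ the stabilizer of $A_r$ in $G(\ZZ_r)$ fixes $B_r$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Since $A_\ell=\QQ_\ell^m$, we have $\bar\gamma kA=\gamma kA$ for
  $\gamma\in\Gamma$ and $k\in K^\ell$. Hence $f(\bar\gamma kA)\sim f(kA)$.
  By ergodicity, the rank $n$ of $f(kA)$ is almost everywhere constant
  on $K^\ell$. So is the conjugacy class of $\cE(f(kA))$, since
  $M_n(\QQ)$ has only countably many subalgebras. Choose an algebra
  $\cE$ and a Borel map $b\colon K^\ell\to\GL_n(\QQ)$ such that
  \[f_1(k)=b(k)f(kA)
  \]
  satisfies $\cE(f_1(k))=\cE$ almost everywhere.

  Let $N$ and $U$ be as in Lemma~\ref{lem_lift}. By
  Lemma~\ref{lem_local}(b), the elements $x\in\GL_n(\QQ)$ with
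  $xf_1(k)\approx f_1(\bar\gamma k)$ form a single coset of
  $\cE^\times$ in $N(\QQ)$. These cosets define a cocycle with values
  in the countable group
  \[N(\QQ)/\cE^\times\leq(N/U)(\QQ).
  \]
  Multiplying $b$ by a Borel map into $N(\QQ)$ replaces this cocycle by
  any desired cohomologous one. We may therefore apply
  Theorem~\ref{thm_cocycle}, Theorem~\ref{thm_margulis} and
  Lemma~\ref{lem_lift} in turn. We obtain a representation $\rho$
  satisfying (b), and a subgroup $\Gamma_1\leq\Gamma$ of finite index
  with closure $K_1$, such that
  \begin{equation}
    \label{eq_equiv}
    f_1(\bar\gamma k)\approx\rho(\gamma)f_1(k)
    \quad\text{for all $\gamma\in\Gamma_1$ and almost all $k\in K_1$.}
  \end{equation}

  \begin{claim*}
    $D_\ell(f_1(k))$ is $G$-invariant for almost every $k\in K_1$.
  \end{claim*}

  This is the usual argument for Borel density. By \eqref{eq_equiv},
  the distribution $\nu$ of $D_\ell(f_1(k))$ is a
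  $\rho(\Gamma_1)$-invariant probability measure on the subspaces of
  $\QQ_\ell^n$. For some $j\geq1$, the group $\Gamma_1$ contains
  $a=\diag(\ell^j,\ell^{-j},1,\ldots,1)$. On each exterior power of
  $\QQ_\ell^n$, the map $\rho(a)$ is diagonalizable and its eigenvalues
  are integral powers of $\ell$. So the forward $\rho(a)$-orbit of any
  subspace converges to a fixed subspace. By Poincar\'e recurrence,
  $\nu$-almost every subspace is fixed by $a$, and likewise by all
  $\Gamma_1$-conjugates of $a$. As $\Gamma_1$ is Zariski dense, these
  conjugates generate a group whose Zariski closure is normal and
  noncentral, and hence equal to $G$. This proves the claim.

  The groups $\rho(\gamma)f_1(k)$ and $\rho(\bar\gamma)f_1(k)$ differ
  only at $\ell$, and so by the claim they are commensurable. Thus
  \eqref{eq_equiv} shows that
  \[\beta(k)=\rho(k)^{-1}f_1(k)
  \]
  satisfies the hypothesis of Lemma~\ref{lem_gap}. Choose a non-null
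  Borel set $Z_0\subseteq K_1$ on which $\beta$ has a constant value $B$,
  $b$ has a constant value $b_0$, $\cE(f_1(k))=\cE$, and the conclusion
  of the claim holds. Then $D_\ell(B)$ is $G$-invariant, so the
  stabilizer $L$ of $B_\ell$ in $G(\ZZ_\ell)$ is open. For
  $k\in Z=Z_0\times L$ we have $b_0f(kA)=\rho(k)B$. Replacing $\rho$,
  $\cE$ and $B$ by $b_0^{-1}\rho b_0$, $b_0^{-1}\cE b_0$ and $b_0^{-1}B$,
  we obtain (a) and (b).

  The set of $g$ such that $f(gA)\mathrel F\rho(g)B$ is Borel, contains
  $Z$, and is invariant under left translation by $G(\QQ)$. By strong
  approximation, $G(\QQ)$ is dense in $G(\Ad)$ and so acts ergodically.
  This gives (c).

  Finally, by the Steinhaus--Weil theorem, $Z^{-1}Z$ contains an open
  subgroup $K^*$ of $K$. Suppose that $h\in K^*$ fixes $A$, and choose
  $k\in Z$ with $kh\in Z$. Then
  \[\rho(k)\rho(h)B=f(khA)=f(kA)=\rho(k)B,
  \]
  so $h$ fixes $B$. Since $K^*$ contains $G(\ZZ_r)$ for all but finitely
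  many $r$, the second part of (d) follows. For every $r$, the elements
  of $K^*\cap G(\QQ_r)$ which fix $A_r$ form an open subgroup of
  $P_r(\QQ_r)$. This subgroup is Zariski dense in $P_r$ and preserves
  $D_r(B)$, which gives the first part.
\end{proof}

By (d) and Lemma~\ref{lem_local}(a), we have for every $r$ that
\begin{equation}
  \label{eq_parabolic}
  h\in P_r(\QQ_r)\implies hA\approx A\ \text{ and }\ \rho(h)B\approx B.
\end{equation}
We now come to the key point. If $f$ sends quasi-isomorphic groups to
isomorphic ones, then $P_r$ must preserve the lattice $B_r/D_r(B)$ up
to the units of $\cE\otimes\QQ_r$. This is a severe restriction.

\begin{thm}
  \label{thm_key}
  In Theorem~\ref{thm_rigid}, suppose that $F$ is $\oiso$ and that $f$
  is a homomorphism from $\oqiso_{m,S}$ to $\oiso$. Let $r$ be a prime,
  and suppose that $m\geq3$ or $P_r=G$. Then $Q_r$ acts trivially on
  $M=\QQ_r^n/D_r(B)$.
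\end{thm}

\begin{proof}
  Put $\cE_r=\cE\otimes\QQ_r$ and $\cJ_r=\cJ\otimes\QQ_r$, so that
  $\cE_r/\cJ_r$ is semisimple. For $k\in Z$, the algebra $\cE_r$
  preserves $\rho(k_r)D_r(B)$ and is normalized by $\rho(k_r)$. Hence it
  preserves $D_r(B)$ and acts on $M$.

  \begin{claim*}
    For each $h\in P_r(\QQ_r)$ there exists $e\in\cE_r^\times$ with
    $\rho(h)B_r=eB_r$.
  \end{claim*}

  To see this, choose $k\in Z$ such that $kh$ lies in the conull set of
  Theorem~\ref{thm_rigid}(c). By \eqref{eq_parabolic} we have
  $khA\approx kA$, and so
  \[\rho(kh)B\cong f(khA)\cong f(kA)=\rho(k)B.
  \]
  Let $e_0\in\GL_n(\QQ)$ satisfy $e_0\rho(k)B=\rho(kh)B$. By
  \eqref{eq_parabolic} again, $\rho(kh)B\approx\rho(k)B$. Therefore
  $e_0\in\cE(\rho(k)B)^\times=\cE^\times$, and
  $e=\rho(k_r)^{-1}e_0\rho(k_r)$ is as claimed.

  Now let $H\leq P_r$ be any subgroup which is isomorphic to $\SL_2$
  over $\QQ_r$. We shall show that $H$ acts trivially on $M$. Let
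  $h\in H(\QQ_r)$ correspond to $\diag(r,r^{-1})$, let $e$ be given by
  the claim, and put $u=e^{-1}\rho(h)$. Then $u$ maps the lattice
  $B_r/D_r(B)$ onto itself, so all of its eigenvalues on $M$ have
  absolute value $1$.

  By Theorem~\ref{thm_rigid}(b), each layer $\cJ_r^iM/\cJ_r^{i+1}M$ is
  a representation of $H$, and on it $H$ commutes with $\cE_r$. The
  layer is a semisimple $\cE_r$-module. Let $Y$ be one of its isotypic
  components, say a sum of copies of the simple module $X$. Then $Y$ is
  $H$-invariant. Each nonzero weight space $Y_j$ of the diagonal torus
  of $H$ is an $\cE_r$-submodule, and $h$ acts on it as the scalar
  $r^j$. Since $Y_j$ is a $u$-invariant subquotient of $M$, we have
  $|\det(u|Y_j)|_r=1$. Hence
  \[|r|_r^{\,j}=|\det(e|Y_j)|_r^{1/\dim Y_j}=|\det(e|X)|_r^{1/\dim X}.
  \]
  The right-hand side does not depend on $j$, so only one weight occurs
  in $Y$. The weights of a representation of $\SL_2$ are symmetric, so
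  this weight is $0$. Thus all the weights of $H$ on $M$ vanish, and
  $H$ acts trivially.

  If $P_r=G$ we are done, since $G$ is generated by such subgroups $H$.
  Otherwise $m\geq3$ and $P_r$ is conjugate over $\QQ_r$ to some $P^j$.
  The kernel of its action on $M$ is a normal subgroup containing
  $\SL_j\times\SL_{m-j}$. As $m\geq3$, the unipotent radical of $P^j$ is
  a nontrivial irreducible module for $\SL_j\times\SL_{m-j}$, so it lies
  in the kernel as well.
\end{proof}

\section{Torsion-free abelian groups}

In this section we prove Theorems A, B and C. We begin with the
reductions that exist. First,
\begin{equation}
  \label{eq_mono}
  m\leq n\text{ and }S\subseteq T\implies
  \oiso_{m,S}\leq_B\oiso_{n,T}\text{ and }\oqiso_{m,S}\leq_B\oqiso_{n,T}.
\end{equation}
Indeed, $A\mapsto A\oplus\QQ^{n-m}$ is a reduction in both cases. For
quasi-isomorphism this is \eqref{eq_cancel}. For isomorphism, it holds
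because $A$ is determined by its rank and its quotient by its maximal
divisible subgroup.

Part (a) of the next result is well known; see \cite{plocal}.

\begin{prop}
  \label{prop_positive}
  Let $p$ be a prime and $S$ a finite set of primes. Then:
  \begin{enumerate}
  \item[(a)] $\oiso_{2,p}=\oqiso_{2,p}$;
  \item[(b)] $\oqiso_{2,S}\leq_B\oiso_{3,S}$;
  \item[(c)] $\oqiso_{3,p}\leq_B\oiso_{4,p}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Since $S$ is finite, two $S$-local groups $A,A'$ of the same rank are
  quasi-isomorphic iff some rational matrix carries $D_r(A)$ onto
  $D_r(A')$ for all $r\in S$.

  (a) If $D_p(A)=0$ then $A\cong\ZZ_{(p)}^2$. Otherwise
  Lemma~\ref{lem_local}(c) applies.

  (b) Given $A\in R(2,S)$, obtain $A^\flat$ by replacing $A_r$ with
  $\QQ_r^2$ whenever $D_r(A)=0$. Let $C(A)\in R(1,S)$ have component
  $\QQ_r$ if $D_r(A)=\QQ_r^2$, and $\ZZ_r$ otherwise. Put
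  $f(A)=A^\flat\oplus C(A)$. If $A\sim A'$, then $C(A)=C(A')$, and
  $A^\flat\cong A'^\flat$ by Lemma~\ref{lem_local}(c). So $f(A)\cong f(A')$.

  Conversely, suppose that $f(A)\cong f(A')$. According as $\dim D_r(A)$
  is $0$, $1$ or $2$, the codimension of $D_r(f(A))$ is $1$, $2$ or $0$.
  Hence $\dim D_r(A)=\dim D_r(A')$ for all $r$, and $C(A)=C(A')$. By
  \eqref{eq_cancel}, $A^\flat\sim A'^\flat$, and it follows that $A\sim A'$.

  (c) For $A\in R(3,p)$, let $A^*$ be the $p$-local group with
  $A^*_p=\ZZ_p^3+D_p(A)^\perp$, where $\perp$ refers to the standard
  bilinear form. Since $(gV)^\perp={}^tg^{-1}V^\perp$, we have $A\sim A'$
  iff $A^*\sim A'^*$. According as $\dim D_p(A)$ is $0$, $1$, $2$ or
  $3$, let $f(A)$ be
  \[\ZZ_{(p)}^4,\qquad A^*\oplus\QQ,\qquad A\oplus\ZZ_{(p)},\qquad\QQ^4.
  \]
  The codimension of $D_p(f(A))$ is then $4$, $1$, $2$ or $0$, so groups
  from different cases have nonisomorphic images. Within each case,
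  $f$ is a reduction by Lemma~\ref{lem_local}(c) and \eqref{eq_cancel}.
\end{proof}

For the negative results, we apply Section~3 to a few test groups. Let
$A(p,i)\in R(m)$ be the $p$-local group whose component at $p$ is
$\QQ_p^i\oplus\ZZ_p^{m-i}$. For $q\neq p$, let $A(p,i;q,j)$ be the
$\{p,q\}$-local group with the same component at $p$, and with component
$\QQ_q^j\oplus\ZZ_q^{m-j}$ at $q$. Whenever $f$ and $A$ have been
specified, $\rho$ and $B$ denote the objects given by
Theorem~\ref{thm_rigid}, and $W=\QQ^n$ is the space of $\rho$. Note that
a reduction between any two of our relations is a countable-to-one
homomorphism from $\oiso_{m,S}$ to $\oqiso$.

\begin{lem}
  \label{lem_nontrivial}
  In Theorem~\ref{thm_rigid}, suppose that $f$ is countable-to-one and
  that $A$ is $A(p,i)$ or $A(p,i;q,0)$, with $0<i<m$. Then $D_p(B)$ is
  not $G$-invariant.
\end{lem}

\begin{proof}
  By Theorem~\ref{thm_rigid}(d), $D_r(B)$ is $G$-invariant for every
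  $r\neq p$, and $G(\ZZ_r)$ fixes $B_r$ for all but finitely many $r$. If
  $D_p(B)$ were also $G$-invariant, we would have $\rho(g)B\approx B$ for
  every $g\in G(\Ad)$. Then $f(gA)\sim B$ for almost every $g$, so that
  $gA$ would almost always lie in a fixed countable set. This
  contradicts Lemma~\ref{lem_generic}.
\end{proof}

\begin{cor}[Theorem A]
  \label{cor_A}
  Let $m\geq2$ and $S\neq\emptyset$. If there is a countable-to-one
  Borel homomorphism from $\oiso_{m,S}$ to $\oqiso_{n,T}$, then $m\leq n$
  and $S\subseteq T$. Consequently, Theorem~A holds.
\end{cor}

\begin{proof}
  Let $p\in S$ and take $A=A(p,1)$. By Lemma~\ref{lem_nontrivial},
  $\rho$ is nontrivial, and so $n\geq m$. The same lemma gives
  $B_p\neq\QQ_p^n$. Since $B$ is $T$-local by
  Theorem~\ref{thm_rigid}(a), we have $p\in T$. Theorem~A now follows
  from \eqref{eq_mono}.
\end{proof}

\begin{cor}[Theorem B]
  If $p\neq q$, then neither $\oiso_{3,p}$ nor $\oiso_{2,\{p,q\}}$ is
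  Borel reducible to $\oqiso$. Consequently, Theorem~B holds.
\end{cor}

\begin{proof}
  Suppose that $f$ is such a reduction. In the first case, take
  $A=A(p,1)$ and $h=\diag(1,p,p^{-1})\in P_p(\QQ_p)$. In the second,
  take $A=A(p,1;q,0)$ and $h=\diag(q,q^{-1})\in P_q(\QQ_q)$. In neither
  case is $hA$ a scalar multiple of $A$.

  By \eqref{eq_parabolic}, for almost every $g$ we have
  \[f(ghA)\sim\rho(gh)B\approx\rho(g)B\sim f(gA).
  \]
  Hence $ghA=\delta gA$ for some $\delta\in\GL_m(\QQ)$. Since
  $ghA\approx gA$, the matrix $\delta$ fixes $D_p(gA)$. By
  Lemma~\ref{lem_generic}, for almost every $g$ it must be a scalar. But
  then $hA=\delta A$, a contradiction.

  Theorem~B follows from this together with Corollary~\ref{cor_A},
  \eqref{eq_mono} and Proposition~\ref{prop_positive}(a).
\end{proof}

It remains to prove Theorem~C. The next three propositions give
obstructions which are independent of the target rank. In each of them
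we use the following consequence of Theorem~\ref{thm_key}, under the
hypotheses of that theorem: if $Y\subseteq W$ is a subrepresentation and
$Y\otimes\QQ_r$ has no nonzero quotient on which $Q_r$ acts trivially,
then $Y\otimes\QQ_r\subseteq D_r(B)$.

\begin{prop}
  \label{prop_infinite}
  If $S$ is infinite, then $\oqiso_{2,S}\not\leq_B\oiso$.
\end{prop}

\begin{proof}
  Suppose that $f$ is a reduction, and fix a prime $\ell$. Define $A$ by
  $A_r=r^{-1}\ZZ_r\oplus\ZZ_r$ for $r\in S\setminus\{\ell\}$, and
  $A_r=\QQ_r^2$ otherwise. Then $P_r=G$ for every $r$. By
  Theorem~\ref{thm_key}, $G$ acts trivially on every $\QQ_r^n/D_r(B)$,
  and so $\rho(g)B=B$ for all $g$. Thus for almost every $k\in K$, the
  group $kA$ lies in a fixed countable set. However, for each of the
  infinitely many $r\in S\setminus\{\ell\}$, the $G(\ZZ_r)$-orbit of $A_r$
  has $r+1$ elements. So the distribution of $kA$ has no atoms, a
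  contradiction.
\end{proof}

\begin{prop}
  \label{prop_twoprimes}
  If $p\neq q$, then $\oqiso_{3,\{p,q\}}\not\leq_B\oiso$.
\end{prop}

\begin{proof}
  Suppose that $f$ is a reduction, and take $A=A(p,1;q,2)$. Then
  $Q_p=Q^1$, $Q_q=Q^2$, and $Q_r=G$ for all other $r$. Write
  \[W=W^0\oplus W^1\oplus W^2,
  \]
  where $W^0$ is the space of fixed vectors, $W^1$ is the sum of the
  nontrivial irreducible subrepresentations $Y$ with $Y_{Q^1}\neq0$, and
  $W^2$ is the sum of the remaining ones. By Lemma~\ref{lem_coinv}, we
  have $(W^1)_{Q^2}=0$. Theorem~\ref{thm_key} therefore gives
  \[W^2\otimes\QQ_p\subseteq D_p(B),\qquad
  W^1\otimes\QQ_r\subseteq D_r(B)\quad(r\neq p).
  \]
  The same inclusions hold with $\rho(g)B$ in place of $B$.

  Fix a nonscalar $\gamma\in G(\QQ)$, and let $h\in G(\Ad)$ be equal to
  $\gamma$ at $p$ and to $1$ elsewhere. Let $s\in\GL_n(\QQ)$ act as
  $\rho(\gamma)$ on $W^1$ and as the identity on $W^0\oplus W^2$. Then
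  $s$ agrees with $\rho(\gamma)$ modulo $W^2$, and with the identity
  modulo $W^1$. Comparing components, we see that
  \[s\rho(g)B=\rho(hg)B\quad\text{for all }g\in G(\Ad).
  \]
  So for almost every $g$ we have $f(gA)\cong f(hgA)$, and hence
  $\delta gA\approx hgA$ for some $\delta\in\GL_3(\QQ)$. At the prime $q$
  this says that $\delta$ fixes $D_q(gA)$, so by Lemma~\ref{lem_generic}
  we may suppose that $\delta$ is a scalar. At the prime $p$ it then
  says that $\gamma$ fixes $D_p(gA)$. As this holds for almost every
  $g$, it contradicts Lemma~\ref{lem_generic}.
\end{proof}

\begin{prop}
  \label{prop_duality}
  For every prime $p$, we have $\oqiso_{4,p}\not\leq_B\oiso$.
\end{prop}

\begin{proof}
  Suppose that $f$ is a reduction, and take $A=A(p,2)$. Write $Q=Q^2$.
  By Theorem~\ref{thm_key}, $Q$ acts trivially on $\QQ_r^n/D_r(B)$ for
  every $r$. Consider the automorphism
  \[\sigma(g)=w\;{}^tg^{-1}\,w^{-1},\qquad
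  w=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix},
  \]
  of $G$. It preserves $P^2$, and hence also $Q$.

  \begin{claim*}
    There exists $s\in\GL_n(\QQ)$ such that
    $s\rho(g)B=\rho(\sigma(g))B$ for all $g\in G(\Ad)$.
  \end{claim*}

  Fix a decomposition of $W$ into irreducible summands, and let $W'$ be
  the sum of those summands $Y$ with $Y_Q=0$. Then
  $W'\otimes\QQ_r\subseteq D_r(B)$ for all $r$. Let $Y$ be any other
  summand. By Lemma~\ref{lem_coinv}, $Y^*$ has highest weight
  $d\omega_2$. For $\SL_4$ such representations are self-dual, so $Y$ is
  isomorphic to its twist by $\sigma$. In other words, there is a
  rational $s_Y\in\GL(Y)$ such that $s_Y\rho(g)=\rho(\sigma(g))s_Y$ on
  $Y$. Since $\sigma(Q)=Q$, the map $s_Y$ acts on the line $Y_Q$, and we
  rescale it so that it acts there as the identity.

  Let $s$ be the direct sum of the maps $s_Y$ and the identity on $W'$.
  Then $s$ induces the identity on $W_Q$, and hence on each
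  $\QQ_r^n/D_r(B)$. It follows that $sB=B$. Moreover, $s\rho(g)$ and
  $\rho(\sigma(g))s$ both preserve $W'$, and they agree modulo $W'$.
  Since each $B_r$ contains $W'\otimes\QQ_r$, we get
  $s\rho(g)B=\rho(\sigma(g))sB=\rho(\sigma(g))B$. This proves the claim.

  As $\sigma$ preserves null sets, the claim shows that
  $f(gA)\cong f(\sigma(g)A)$, and hence $gA\sim\sigma(g)A$, for almost
  every $g$. Let $V=D_p(A)$, and note that
  $\sigma(g_p)V=w(g_pV)^\perp$. Since $\GL_4(\QQ)$ is countable, there is
  a single $\delta\in\GL_4(\QQ)$ such that
  \[\delta g_pV=w(g_pV)^\perp
  \]
  for a non-null set of $g_p\in G(\QQ_p)$. This condition is Zariski
  closed, so it holds for all $g_p$. Thus $\delta X=wX^\perp$ for every
  plane $X\leq\QQ_p^4$. Now let $X$ range over the planes through a fixed
  line. The planes $\delta X$ have a line in common. The planes
  $wX^\perp$ are all the planes inside a fixed hyperplane, and so their
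  intersection is $0$. This is a contradiction.
\end{proof}

Lastly, we need to know that the increase in rank in
Proposition~\ref{prop_positive}(b) and (c) is necessary. For rank $3$
and $T=\{p\}$, this is contained in \cite{quasi}.

\begin{prop}
  \label{prop_equal}
  For any $T$ and any distinct primes $p,q$, we have
  $\oqiso_{3,p}\not\leq_B\oiso_{3,T}$ and
  $\oqiso_{2,\{p,q\}}\not\leq_B\oiso_{2,T}$.
\end{prop}

\begin{proof}
  Suppose that $f$ is a reduction, so that $n=m\in\{2,3\}$. Let
  $A^1=A(p,1)$. Let $A^2=A(p,2)$ if $m=3$, and $A^2=A(p,1;q,0)$ if $m=2$.
  The dimensions of the spaces $D_r$ show that no group $gA^1$ is
  quasi-isomorphic to a group $g'A^2$.

  Let $A$ be either $A^1$ or $A^2$. By Lemma~\ref{lem_nontrivial},
  $D_p(B)$ is not $G$-invariant. Hence $\rho$ is nontrivial, and since
  $n=m$ it is an automorphism of $\SL_m$. In particular $W$ is
  irreducible, and Theorem~\ref{thm_key} gives $B_r=\QQ_r^m$ for all
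  $r\neq p$. Furthermore, $D_p(B)$ is a hyperplane. For $m=2$ this is
  because it is a nonzero proper subspace, and for $m=3$ it follows from
  Theorem~\ref{thm_key} and Lemma~\ref{lem_coinv}.

  For a hyperplane $V\leq\QQ_p^m$, let $C_V$ be the $p$-local group with
  component $V+\ZZ_p^m$ at $p$. By Lemma~\ref{lem_local}(c), for almost
  every $g$ we have
  \[f(gA)\cong C_V,\quad\text{where }V=\rho(g_p)D_p(B).
  \]
  The map $g\mapsto\rho(g_p)D_p(B)$ carries the Haar measure class to
  the unique $\SL_m(\QQ_p)$-invariant measure class on the hyperplanes.
  So for almost every $V$, the group $C_V$ is isomorphic to some $f(gA)$.
  Applying this to both $A^1$ and $A^2$, we find $g,g'$ with
  $f(gA^1)\cong f(g'A^2)$. This is a contradiction.
\end{proof}

\begin{cor}[Theorem C]
  Let $m\geq2$ and $S\neq\emptyset$. Then $\oqiso_{m,S}\leq_B\oiso_{n,T}$
  iff $S\subseteq T$ and one of the conditions \textup{(i)},
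  \textup{(ii)}, \textup{(iii)} of Theorem~C holds.
\end{cor}

\begin{proof}
  Sufficiency follows from Proposition~\ref{prop_positive} and
  \eqref{eq_mono}. Conversely, suppose that there is a reduction. By
  Corollary~\ref{cor_A}, we have $m\leq n$ and $S\subseteq T$. By
  \eqref{eq_mono}, we are free to decrease $m$ and $S$ in applying the
  preceding propositions. Proposition~\ref{prop_duality} gives $m\leq3$.
  If $m=3$, then $|S|=1$ by Proposition~\ref{prop_twoprimes} and $n>3$
  by Proposition~\ref{prop_equal}, so (iii) holds. If $m=2$, then $S$ is
  finite by Proposition~\ref{prop_infinite}. In this case either $n>2$
  and (ii) holds, or else $n=2$ and (i) holds by
  Proposition~\ref{prop_equal}.
\end{proof}

The two corollaries stated in the introduction are special cases of
Theorems B and C, the second with $S$ and $T$ equal to the set of all
primes.

\end{document}
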